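\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Rb}{\overline R}
\newcommand{\X}{\mathrm X}
\newcommand{\Y}{\mathrm Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Skew Representations of Twisted Yangians,\\ One Box at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $G_N$ be the complex orthogonal or symplectic group. The multiplicity space $W_\la(\mu)=\Hom_{G_M}(W_\mu,W_\la)$ for the restriction from $G_{N+M}$ to $G_M$ is a module over the twisted Yangian. Nazarov proved that this module is equivalent to the image of an explicit operator $F_\Om(M)$ on $(\CC^N)^{\ot n}$, for any standard tableau $\Om$ of shape $\la/\mu$ with $n$ boxes. We give a short proof by induction on $n$. The twisted Yangian acts through a block of the resolvent of the split Casimir operator. One identity for this block shows that an orthogonal projection is an intertwiner, and a residue of the same block gives the image of the projection. The proof uses neither the irreducibility of $W_\la(\mu)$ nor the fusion theorem for the symmetric group.

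\medskip\noindent\textbf{Mathematics Subject Classification.} 17B37, 20C30, 22E46.

\smallskip\noindent\textbf{Key words.} Branching rules, traceless tensors, twisted Yangians.

\setcounter{section}{-1}
\section{Brief introduction}

Olshanski \cite{O} made the multiplicity spaces for $G_M\subset G_{N+M}$ into modules over twisted Yangians. Nazarov \cite[Theorem 1.8]{N} realized these modules in tensor powers of $\CC^N$, as Cherednik \cite{C} had done for the general linear groups. Further descriptions of the modules are in \cite{M1,KN}. We know of no proof of Nazarov's theorem other than the original one.

That proof starts from the fusion theorem for the symmetric group \cite{N2}. It constructs an operator $F_\La$ for the whole diagram $\la$, shows that its image is traceless, and compresses it to $F_\Om(M)$ by a calculation in the Brauer algebra. It then exhibits the image of $F_\Om(M)$ as a non-zero subquotient of $W_\la(\mu)$, up to a scalar twist. It concludes by the irreducibility of $W_\la(\mu)$, which rests on the centralizer theorem of \cite{MO}.

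None of these steps occurs below. We write down a map $W_\la(\mu)\to(\CC^N)^{\ot n}$ and check three things. Section 2 shows that the map is injective. Section 3 shows that it is a homomorphism, by applying a one-box identity repeatedly. Section 4 finds its image. There the main point is that the residue of the twisted Yangian action for a diagram already produces the subspace for the diagram with one more box. Section 1 contains the definitions and the statement. Apart from these definitions, we quote only the classical theorems of Young and Weyl.

Several ingredients are borrowed. The projection $J$ of Subsection 2.4 is a variant of one in \cite{N}, where its intertwining property is proved by expanding products of $R$-matrices. The reduction to a single tableau in Subsection 4.2 also comes from \cite{N}. The identity \eqref{key} is the inductive step of a lemma of Isaev and Molev \cite[Section 3]{IM}; see also \cite[Lemma 5.4]{N}. Fusion by residues of resolvents is the method of \cite{M2,IM}, where it is applied to non-skew shapes, and Lemma 4.1(b) is the mirror image of a factorization in \cite{IM}. Our contribution is to pass to the block of the resolvent one box at a time (Proposition 3.2), to read off the image from this block (Subsection 4.5), and to prove injectivity directly.

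Each statement is cited by the number of the subsection containing it.

\section{Main results}

\sub{1.1}
Put $\ve=1$ in the orthogonal case and $\ve=-1$ in the symplectic case. Let $A=\CC^N$ and $B=\CC^M$, where $N\ge1$ and $M\ge0$, carry non-degenerate bilinear forms with $\langle b,a\rangle=\ve\langle a,b\rangle$. Let $C=A\oplus B$ be their orthogonal sum, of dimension $L=N+M$. The isometry groups of $A,B,C$ are $G_N,G_M,G_L$, and $\g_L$ is the Lie algebra of $G_L$. Write $p$ and $q$ for the projections of $C$ onto $A$ and $B$.

Call a partition $\la$ \emph{$L$-admissible} if $\la'_1+\la'_2\le L$ for $\ve=1$, or $2\la'_1\le L$ for $\ve=-1$. These partitions label the irreducible polynomial representations $W_\la$ of $G_L$. Take an $L$-admissible partition $\la$ of $l$ and an $M$-admissible partition $\mu\subset\la$ of $m$. Put $n=l-m$ and
$$
W_\la(\mu)=\Hom_{G_M}(W_\mu,W_\la).
$$

The box in row $i$ and column $j$ has \emph{content} $j-i$. Let $\Om$ be a standard tableau of shape $\la/\mu$, let $c_k(\Om)$ be the content of its box containing $k$, and put
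$$
d_k=c_k(\Om)+\tfrac12(M-\ve).
$$
A \emph{line} will mean a column if $\ve=1$, and a row if $\ve=-1$.

\sub{1.2}
Let $P$ be the flip on a tensor square. On $A\ot A$ define
$$
Q(a\ot b)=\langle a,b\rangle\sum_i a_i\ot b_i,\qquad\text{where}\quad\langle a_i,b_j\rangle=\delta_{ij}
$$
for two bases $\{a_i\}$ and $\{b_i\}$ of $A$. Let ${}^t$ denote the adjoint relative to the bilinear form. Then $Q$ is obtained from $P$ by applying ${}^t$ in one factor. We have $Q^2=NQ$ and $PQ=QP=\ve Q$. Subscripts will show the tensor factors in which an operator acts, and identity factors will be omitted. Put
$$
R_{ij}(x,y)=1-\frac{P_{ij}}{x-y},\qquad \Rb_{ij}(x,y)=1-\frac{Q_{ij}}{x+y+N}.
$$
Note that $\Rb_{ij}(x,y)^{-1}=1+Q_{ij}/(x+y)$. Consider the following function with values in $\operatorname{End}A^{\ot n}$, both products being ordered lexicographically:
\begin{equation}\label{Psi}
\Psi_n=\prod_{1\le i<j\le n}^{\longrightarrow}\Rb_{ij}(x_i,x_j)\ \cdot\prod_{1\le i<j\le n}^{\longrightarrow}R_{ij}(x_i,x_j).
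\end{equation}
Let $\Psi_\Om$ be its restriction to the affine subspace
\begin{equation}\label{constr}
x_k=d_k+t_k,\qquad t_i=t_j\ \text{ whenever $i$ and $j$ are in one line of $\Om$}.
\end{equation}
Each factor is defined at a generic point of this subspace, but may have a pole at $t=0$. We will prove that $\Psi_\Om$ is regular there. Its value at $t=0$ is Nazarov's operator $F_\Om(M)$. The image of this operator is denoted by $W_\Om(M)$.

\sub{1.3}
We recall the algebras of \cite{O,MNO}, in the conventions of \cite{N}. The Yangian $\Y(\mathfrak{gl}_N)$ and the extended twisted Yangian $\X_N$ are generated by the coefficients of $N\times N$ matrices $T(x)$ and $S(x)$, respectively. Both matrices are series in $x^{-1}$ with leading term $1$. With $R=R_{12}(x,y)$ and $\Rb=\Rb_{12}(x,y)$, the relations are
$$
R\,T_1(x)T_2(y)=T_2(y)T_1(x)R,\qquad
R\,S_1(x)\Rb^{-1}S_2(y)=S_2(y)\Rb^{-1}S_1(x)R.
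$$
The twisted Yangian $\Y_N\subset\Y(\mathfrak{gl}_N)$ is the image of the homomorphism
$$
\pi_N:S(x)\mapsto T^t(-x)\,T(x).
$$

Give the matrix factor the label $0$. The tensor product of evaluation modules $V(d_1)\ot\dots\ot V(d_n)$ is the space $A^{\ot n}$ on which $T(x)$ acts as $R_{01}(x,d_1)\cdots R_{0n}(x,d_n)$. Hence $\pi_N(S(x))$ acts on it as
\begin{equation}\label{Sn}
\mathcal S_n(x)=\Rb_{0n}(x,d_n)^{-1}\cdots\Rb_{01}(x,d_1)^{-1}\,R_{01}(x,d_1)\cdots R_{0n}(x,d_n).
\end{equation}

\sub{1.4}
Let $E_{ij}$ be the matrix units of $\operatorname{End}C$. The split Casimir element
$$
Z=\sum_{i,j}E_{ij}\ot(E_{ji}-E_{ji}^{\,t})
$$
lies in $\g_L\ot\g_L$ and is $G_L$-invariant. There are homomorphisms
\begin{align*}
\eta_N&:\X_N\to\X_N, & S(x)&\mapsto S(-x-N/2)^{-1},\\
\psi_M&:\X_N\to\X_L, & S(x)&\mapsto\text{the $A$-block of }S(x),\\
\beta_L&:\X_L\to\mathrm U(\g_L), & S(x)&\mapsto 1-Z/(x+\ve/2).
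\end{align*}
The image of $\beta_{NM}=\beta_L\circ\eta_L\circ\psi_M\circ\eta_N$ commutes with $G_M$, as Lemma 3.1 will show again. For a partition $\nu$ define, by a product over its boxes,
\begin{equation}\label{g}
g_\nu(u)=\prod_{(i,j)\in\nu}\frac{(u-j+i)^2}{(u-j+i)^2-1}
=\prod_{i\ge1}\frac{(u-\nu_i+i)(u+i-1)}{(u-\nu_i+i-1)(u+i)}.
\end{equation}
The second expression comes from telescoping along the rows. The algebra $\X_N$ acts on $W_\la$, and therefore on $W_\la(\mu)$, by
\begin{equation}\label{action}
S(x)\mapsto g_\mu(u)\,\beta_{NM}(S(x)),\qquad u=x-\tfrac12(M-\ve).
\end{equation}
The variables $u$ and $x$ will always be related in this way.

\begin{Theorem}[Nazarov]
Let $\Om$ be any standard tableau of shape $\la/\mu$.

a) The function $\Psi_\Om$ is regular at $t=0$. The image $W_\Om(M)$ of its value is a $\Y_N$-submodule of $V(d_1)\ot\dots\ot V(d_n)$.

b) The action of $\X_N$ on $W_\la(\mu)$ factors through $\pi_N$. There is an isomorphism of $\Y_N$-modules $W_\la(\mu)\to W_\Om(M)$ which commutes with $G_N$.
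\end{Theorem}

Part (b) is Theorem 1.8 of \cite{N} together with Proposition 1.4 there. Part (a) consists of the facts from \cite[Theorem 1.4 and Proposition 1.7]{N} that define the module $W_\Om(M)$. The proof is completed in Subsection 4.6.

\section{Traceless tensors}

\sub{2.1}
We use Young's orthogonal form; see for instance \cite{OV}. The irreducible $S_l$-module $U_\la$ has an orthonormal basis $v_\La$, labelled by the standard tableaux $\La$ of shape $\la$. For $s_k=(k\ \,k+1)$,
\begin{equation}\label{Young}
(s_k-h)\,v_\La=\sqrt{1-h^2}\;v_{s_k\La},\qquad h=(c_{k+1}(\La)-c_k(\La))^{-1}.
\end{equation}
If $s_k\La$ is standard, then $|h|<1$. Otherwise $h=\pm1$ and the right side is zero. The Jucys--Murphy element $(1\ k)+\dots+(k-1\ \,k)$ multiplies $v_\La$ by $c_k(\La)$, and these eigenvalues determine $\La$. If the entries $1,\dots,m$ of $\La$ form a tableau $\Up$, then $v_\La$ transforms under $S_m$ as $v_\Up$ does. Any two standard tableaux of one skew shape are joined by a chain of moves $s_k$ through standard tableaux.

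\sub{2.2}
Let $K$ be the analogue of $Q$ for the space $C$, so that $K^2=LK$ and $KP=PK=\ve K$. A tensor is \emph{traceless} if all $K_{ij}$ annihilate it. By Weyl's theorem \cite[Sections V.7 and VI.3]{W}, the traceless tensors in $C^{\ot l}$ form the $G_L\times S_l$-module
\begin{equation}\label{Weyl}
C^{\ot l}_0=\bigoplus_\la W_\la\ot U_\la,
\end{equation}
summed over the $L$-admissible partitions of $l$. The modules $W_\la$ are irreducible and pairwise non-equivalent, also for different $l$. Put $W_\La=W_\la\ot v_\La$.

Choose bases of $A$ and $B$ whose Gram matrices are real orthogonal, and declare their union orthonormal for a Hermitian product on $C$. Then $P,K,p,q$ are self-adjoint. Orthogonal projectors will refer to this Hermitian product.

For a polynomial $G_L$-module $V$, let $Z_V$ be the action of $Z$ on $C\ot V$. Thus $Z_C=P-K$, and $Z_V$ is self-adjoint for any submodule $V\subset C^{\ot l}$. In a tensor product of $V$ with labelled copies of $C$, let $Z_V^i$ denote $Z_V$ acting on the copy $i$ and on $V$. Then
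\begin{equation}\label{rel}
Z^i_V\,P_{ij}=P_{ij}\,Z^j_V,\qquad K_{ij}\,(Z^i_V+Z^j_V)=0,
\end{equation}
the second relation because $\g_L$ preserves the bilinear form.

Put $Z_k=\sum_{i<k}(P_{ik}-K_{ik})$, which is $Z^k_V$ for $V=C^{\ot(k-1)}$; these operators were studied in \cite{N1}. On traceless tensors they act as the Jucys--Murphy elements. So $W_\La$ consists of the traceless tensors on which $Z_k=c_k(\La)$ for all $k$. Let $\La^-$ be $\La$ without its largest entry. Then
\begin{equation}\label{incl}
W_\La\subset W_{\La^-}\ot C,\qquad Z_l=c_l(\La)\ \text{ on }W_\La.
\end{equation}

\sub{2.3}
Call a box \emph{exceptional} if $\ve=1$ and the box lies in the first column of $\la$. If two boxes of $\la$ have contents $c,c'$ and are not both exceptional, then
\begin{equation}\label{ineq}
c+c'+L-\ve>0.
\end{equation}
Indeed, $c+c'\ge(1-\la'_1)+(2-\la'_2)\ge3-L$ for $\ve=1$, while $c+c'\ge2-2\la'_1\ge2-L$ for $\ve=-1$.

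\begin{Lemma}
If the box of $\La$ containing $l$ is not exceptional, then $W_\La$ is the whole eigenspace of $Z_l$ on $W_{\La^-}\ot C$ with eigenvalue $c_l(\La)$.
\end{Lemma}

\begin{proof}
We may assume $l\ge2$. We must show that any $\xi$ in this eigenspace is traceless. Put $E=\CC S_{l-1}\,\xi$. Since $Z_l$ commutes with $S_{l-1}$, it equals $c_l(\La)$ on $E$. The tensors in $E$ are traceless in the first $l-1$ factors. So $Z_{l-1}$ acts on $E$ as a Jucys--Murphy element, with eigenvalues among the contents of $\La^-$. By \eqref{ineq}, the operator $Z_{l-1}+Z_l+L-\ve$ is invertible on $E$. But \eqref{rel} and $K(P-K)=(\ve-L)K$ give
$$
K_{l-1,l}\,(Z_{l-1}+Z_l+L-\ve)=0.
$$
Hence $K_{l-1,l}E=0$. Conjugating by $S_{l-1}$, we get $K_{il}\,\xi=0$ for all $i<l$.
\end{proof}

\sub{2.4}
Fix a standard tableau $\Up$ of shape $\mu$. Let $\La$ be the tableau of shape $\la$ made of $\Up$ and of $\Om$ with its entries increased by $m$. Realize $W_\la$ as $W_\La$. By \eqref{Weyl} for the space $B$, we can realize the $G_M$-module $W_\mu$ as $W_\Up\cap B^{\ot m}$. Let $J_0$ be the orthogonal projector of $C^{\ot m}$ onto this subspace, and put
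$$
J=J_0\ot p^{\ot n}:\ C^{\ot l}\to W_\mu\ot A^{\ot n}.
$$
The image of $J_0$ is the common kernel of the self-adjoint operators $K_{ij}$, $p_k$ and $Z_k-c_k(\Up)$ on $C^{\ot m}$. So $J_0$ is a polynomial in the sum of their squares, and $J$ commutes with $G_N\times G_M$. By Schur's lemma there is a $G_N$-equivariant map
$$
\iota:W_\la(\mu)\to A^{\ot n},\qquad J\,\phi(w)=w\ot\iota(\phi)\quad\text{for all }w\in W_\mu.
$$
Since $W_\La$ is completely reducible over $G_M$,
\begin{equation}\label{imJ}
J(W_\La)=W_\mu\ot\iota(W_\la(\mu)).
\end{equation}

\begin{Proposition}
The map $\iota$ is injective.
\end{Proposition}

\begin{proof}
Let $H\subset W_\la$ be a $G_M$-submodule equivalent to $W_\mu$. We must show that $J(H\ot v_\La)\ne0$. Consider the $S_l$-stable subspace $E=H\ot U_\la$ of \eqref{Weyl}, and put $I_k=q^{\ot k}\ot p^{\ot(l-k)}$. The $S_l$-conjugates of $I_0,\dots,I_l$ add up to $1$, so there is a least $k$ with $I_kE\ne0$.

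For $i<j\le k$, let $I'$ be obtained from $I_k$ by replacing $q$ with $p$ in the places $i$ and $j$. Since $A\perp B$ and $E$ is traceless, $K_{ij}(I_k+I')E=0$. But $I'$ is conjugate to $I_{k-2}$, so $I'E=0$. Thus $I_kE\subset B^{\ot k}_0\ot A^{\ot(l-k)}$. As a $G_M$-module, $I_kE$ is a non-zero multiple of $W_\mu$. By \eqref{Weyl} for $B$, this forces $k=m$ and
$$
I_mE\subset(W_\mu\ot U_\mu)\ot A^{\ot n}.
$$

Choose $\La'$ with $I_m(H\ot v_{\La'})\ne0$. The operator $I_m$ commutes with $S_m\times S_n$. Hence the entries $1,\dots,m$ of $\La'$ fill the shape $\mu$, and then $v_{\La'}\in\CC(S_m\times S_n)\,v_\La$ by \eqref{Young}. It follows that $I_m(H\ot v_\La)\ne0$. This space lies in $(W_\mu\ot v_\Up)\ot A^{\ot n}$, where $J$ is the identity. Since $J=JI_m$, we are done.
\end{proof}

\section{Resolvents}

\sub{3.1}
For a polynomial $G_L$-module $V$, consider the $A$-block of the resolvent of $Z_V$,
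$$
\Ga_V(u)=p_0\,(u-Z_V)^{-1}\big|_{A\ot V}.
$$
The next lemma is the Schur complement description of $\beta_{NM}$; compare \cite[Section 2]{M1}.

\begin{Lemma}
The matrix $\beta_{NM}(S(x))$ acts on $A\ot V$ as $(u\,\Ga_V(u))^{-1}$.
\end{Lemma}

\begin{proof}
The map $\psi_M\circ\eta_N$ takes $S(x)$ to the inverse of the $A$-block of $S(-x-N/2)$. Then $\eta_L$ takes this to the inverse of the $A$-block of $S(x-M/2)^{-1}$. Finally, $\beta_L(S(x-M/2))=1-Z/u$.
\end{proof}

\sub{3.2}
Here is the effect of adding one box. Give the last factor of $V\ot C$ the label $k$.

\begin{Proposition}
Let $V'\subset V\ot C$ be a $G_L$-submodule on which $Z^k_V$ acts as a scalar $c$. Put $d=c+\frac12(M-\ve)$. Then, as maps $A\ot V'\to A\ot V\ot A$,
$$
p_k\,\Ga_{V'}(u)=R_{0k}(x,d)^{-1}\,\Ga_V(u)\,\Rb_{0k}(x,d)\,p_k.
$$
\end{Proposition}

\begin{proof}
Write $P=P_{0k}$ and $K=K_{0k}$. The operator $Z_{V'}$ is the restriction of $Z^0_V+P-K$ to $C\ot V'$. For $\xi\in C\ot V'$, the two relations \eqref{rel} give
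$$
(u-Z^0_V)\Bigl(1-\frac P{u-c}\Bigr)\xi=(u-Z_V^0-P)\,\xi,\qquad
K(u-Z^0_V-P)\,\xi=(u+c-\ve)K\xi.
$$
Therefore
\begin{equation}\label{key}
\Bigl(1+\frac K{u+c-\ve}\Bigr)(u-Z^0_V)\Bigl(1-\frac P{u-c}\Bigr)\xi=(u-Z_{V'})\,\xi.
\end{equation}
Since $Z_{V'}$ preserves $C\ot V'$, we can invert this identity:
\begin{equation}\label{inv}
(u-Z_{V'})^{-1}\xi=\Bigl(1-\frac P{u-c}\Bigr)^{-1}(u-Z^0_V)^{-1}\Bigl(1-\frac K{u+c+L-\ve}\Bigr)\xi.
\end{equation}
Now take $\xi\in A\ot V'$ and apply $p_0p_k$. This operator commutes with $P$, while $p_k$ commutes with $Z_V^0$. Since $A\perp B$, we have $p_kK\xi=Q_{0k}\,p_k\xi$. It remains to note that $u-c=x-d$ and $u+c+L-\ve=x+d+N$.
\end{proof}

\sub{3.3}
We number the factors of $A^{\ot n}$ by $1,\dots,n$, as in \eqref{Sn}.

\begin{Proposition}
On $A\ot W_\La$ we have
\begin{equation}\label{inter}
J\,\Ga_{W_\La}(u)=u^{-1}g_\mu(u)\,\mathcal S_n(x)^{-1}J.
\end{equation}
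Consequently, $\iota$ is a homomorphism of $\X_N$-modules $W_\la(\mu)\to V(d_1)\ot\dots\ot V(d_n)$.
\end{Proposition}

\begin{proof}
First let $n=0$ and take $\xi\in A\ot W_\mu$. Then $K_{0k}\xi=0$ for $k=1,\dots,m$. By \eqref{incl} we can use \eqref{inv} $m$ times, and get
$$
(u-Z_{W_\Up})^{-1}\xi=\frac{g_\mu(u)}u\Bigl(1+\frac{P_{0m}}{u-c_m(\Up)}\Bigr)\cdots\Bigl(1+\frac{P_{01}}{u-c_1(\Up)}\Bigr)\xi.
$$
Expand the product. In every term except $1$, the rightmost flip moves the only factor from $A$ to a place which is not touched again. So $p_0$ annihilates that term, and $\Ga_{W_\Up}(u)=u^{-1}g_\mu(u)$ on $A\ot W_\mu$. For real $u$ the operator $\Ga_{W_\Up}(u)$ is self-adjoint, so it also preserves the orthogonal complement of this subspace. This proves \eqref{inter} for $n=0$.

For $n>0$ write $J=J^-p_l$, where $J^-$ corresponds to $\La^-$. Apply Proposition 3.2 to the inclusion \eqref{incl}. Then \eqref{inter} follows by induction, because
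$$
\mathcal S_n(x)^{-1}=R_{0n}(x,d_n)^{-1}\,\mathcal S_{n-1}(x)^{-1}\,\Rb_{0n}(x,d_n).
$$
Finally, \eqref{inter} can be rewritten as $J\,g_\mu(u)(u\,\Ga_{W_\La}(u))^{-1}=\mathcal S_n(x)J$. By Lemma 3.1, this says that $J$ intertwines the actions \eqref{action} and \eqref{Sn}.
\end{proof}

\section{Fusion operators}

\sub{4.1}
Abbreviate $R_{ij}=R_{ij}(x_i,x_j)$ and $\Rb_{ij}=\Rb_{ji}=\Rb_{ij}(x_i,x_j)$. By \emph{crossing} in the factor $r$ we mean applying ${}^t$ in that factor and replacing $x_r$ by $-x_r-N$. Crossing turns $R_{ir}$ into $\Rb_{ir}$, and reverses a product of such operators with distinct indices $i$. The Yang--Baxter equation and its crossed form are
\begin{equation}\label{YB}
R_{ij}R_{ir}R_{jr}=R_{jr}R_{ir}R_{ij},\qquad R_{ij}\Rb_{jr}\Rb_{ir}=\Rb_{ir}\Rb_{jr}R_{ij}.
\end{equation}
For a sequence $\mathbf a=(a_1,a_2,\dots)$ of distinct indices, let $R_{\mathbf a}$ be the product of the $R_{a_ia_j}$ over the lexicographically ordered pairs $i<j$. Define $\Rb_{\mathbf a}$ likewise and put $\Psi_{\mathbf a}=\Rb_{\mathbf a}R_{\mathbf a}$. Thus $\Psi_n=\Psi_{(1,\dots,n)}$.

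\begin{Lemma}
a) Let $\mathbf b$ be obtained from $\mathbf a=(\dots,i,j,\dots)$ by exchanging the neighbours $i,j$. Then $\Psi_{\mathbf a}=R_{ij}Y$ and $\Psi_{\mathbf b}=YR_{ji}$, where $Y$ is a product of factors $R$ and $\Rb$.

b) We have $\Psi_n=\Phi\,\Psi_{n-1}$, where $\Phi=R_{n-1,n}\cdots R_{1n}\,\Rb_{1n}\cdots\Rb_{n-1,n}$.
\end{Lemma}

\begin{proof}
a) In each lexicographic product, reorder commuting factors so that for every $r\ne i,j$ the two factors linking $r$ with $i$ and with $j$ are adjacent. By \eqref{YB}, moving $R_{ij}$ or $R_{ji}$ through such a pair reverses the pair. Hence
\begin{equation}\label{exch}
\Rb_{\mathbf a}R_{ij}=R_{ij}\Rb_{\mathbf b}.
\end{equation}
Moving $R_{ij}$ to the left end of $R_{\mathbf a}$, and $R_{ji}$ to the right end of $R_{\mathbf b}$, we also get $R_{\mathbf a}=R_{ij}D$ and $R_{\mathbf b}=DR_{ji}$ with the same product $D$. Take $Y=\Rb_{\mathbf b}D$.

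b) Induction on $n$ gives
\begin{equation}\label{Rrec}
R_{(1,\dots,n)}=R_{n-1,n}\cdots R_{1n}\,R_{(1,\dots,n-1)}.
\end{equation}
Indeed, apply the hypothesis to the last factor of $R_{12}\cdots R_{1n}R_{(2,\dots,n)}$, and use \eqref{YB} with $i=1$, $r=n$ and $j=n-1,\dots,2$. By \eqref{exch},
$$
\Rb_{(1,\dots,n)}\,R_{n-1,n}\cdots R_{1n}=R_{n-1,n}\cdots R_{1n}\,\Rb_{(n,1,\dots,n-1)}=\Phi\,\Rb_{(1,\dots,n-1)}.
$$
Multiply this on the right by $R_{(1,\dots,n-1)}$.
\end{proof}

\sub{4.2}
The following proposition is proved in this subsection and the next three.

\begin{Proposition}
The function $\Psi_\Om$ is regular at $t=0$, and $J(W_\La)=W_\mu\ot W_\Om(M)$.
\end{Proposition}

We first show that it suffices to treat one tableau of each shape. Suppose that the proposition holds for $\Om$ and that $\Om'=s_k\Om$ is standard. Regard the variables $t$ as attached to the lines of $\la/\mu$. By Lemma 4.1(a),
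$$
\Psi_{\Om'}=P_{k,k+1}\,R_{k,k+1}^{-1}\,\Psi_\Om\,R_{k+1,k}\,P_{k,k+1}.
$$
At $t=0$ we have $R_{k,k+1}=1+hP_{k,k+1}$ and $R_{k+1,k}=1-hP_{k,k+1}$, where $h=(d_{k+1}-d_k)^{-1}$ and $|h|<1$. Both operators are invertible. So $\Psi_{\Om'}$ is regular at $t=0$, and
$$
W_{\Om'}(M)=(P_{k,k+1}-h)\,W_\Om(M).
$$
By \eqref{Young} the tableau $\La'=s_{m+k}\La$ satisfies $W_{\La'}=(s_{m+k}-h)W_\La$. Since $Js_{m+k}=P_{k,k+1}J$, the proposition holds for $\Om'$.

From now on let $\Om$ be the tableau which fills the lines of $\la/\mu$ one after another. Removing its largest entry gives a tableau $\Om^-$ of the same kind.

\sub{4.3}
Let $n\ge1$. Impose \eqref{constr} on $x_1,\dots,x_{n-1}$ only, leaving $x_n$ free. Let $\mathcal A\subset A^{\ot n}$ be the subspace on which $P_{ij}=-\ve$ for all distinct $i,j<n$ lying in one line. If $k$ and $k+1$ are in one line of $\Om^-$, then $x_k=x_{k+1}+\ve$ and $R_{k,k+1}=1-\ve P_{k,k+1}$. So Lemma 4.1(a) gives
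\begin{equation}\label{inA}
\Psi_{\Om^-}\,A^{\ot n}\subset\mathcal A.
\end{equation}
On $\mathcal A$ the factors of $\Phi$ can be multiplied out by a standard rule.

\begin{Lemma}
Let $a,a+1,\dots,b$ be the entries of a line of $\Om^-$. On $\mathcal A$ we have
$$
R_{bn}\cdots R_{an}=1+\frac{P_{an}+\dots+P_{bn}}{x_n-x_b},\qquad
\Rb_{an}\cdots\Rb_{bn}=1-\frac{Q_{an}+\dots+Q_{bn}}{x_n+x_b+N}.
$$
Both operators preserve $\mathcal A$.
\end{Lemma}

\begin{proof}
Prove the first formula for all segments $a,\dots,b$ of a line, by induction on $b$. For $a\le i<b$ we have $P_{bn}P_{in}=P_{in}P_{ib}=-\ve P_{in}$ on $\mathcal A$. So multiplication by $R_{bn}$ changes the coefficient $(x_n-x_{b-1})^{-1}$ of $P_{in}$ into
$$
\frac1{x_n-x_{b-1}}\Bigl(1-\frac\ve{x_n-x_b}\Bigr)=\frac1{x_n-x_b}.
$$
The second formula follows by crossing in the factor $n$, on which $\mathcal A$ imposes no condition. For a whole line, the right sides commute with the flips defining $\mathcal A$.
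\end{proof}

Let $\Phi^\circ$ be obtained from $\Phi$ by making these replacements for all lines of $\Om^-$. Then $\Phi=\Phi^\circ$ on $\mathcal A$.

\sub{4.4}
We prove Proposition 4.2 by induction on $n$. The base is the case when all boxes of $\Om$ are exceptional. It includes $n=0$, for either value of $\ve$.

In this case $\Om$ is a single column, possibly empty. By \eqref{Rrec}, Lemma 4.3 and induction,
$$
R_{(1,\dots,n)}=(1-P_{1n}-\dots-P_{n-1,n})\,R_{(1,\dots,n-1)}
$$
is the antisymmetrizer $\sum_{s\in S_n}\operatorname{sgn}(s)\,s$. Every $Q_{ij}$ annihilates it. Hence $\Psi_\Om$ is constant, with image $\bigwedge^nA$.

By \eqref{Young}, the tensors in $W_\La$ are antisymmetric in the last $n$ factors. So $J(W_\La)\subset W_\mu\ot\bigwedge^nA$. Conversely, any $\xi\in W_\mu\ot\bigwedge^nA$ is traceless. By \eqref{Weyl} and the Schur orthogonality relations, the tensor
$$
\xi'=\sum_{s\in S_l}(v_\La,s\,v_\La)\,s\,\xi
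$$
lies in $W_\La$. If $s\notin S_m\times S_n$, then $s$ moves a factor from $A$ into one of the first $m$ places, and $Js\xi=0$. Under $S_m\times S_n$, both $v_\La$ and $\xi$ transform as the vector $v_\Up$ times the sign character of $S_n$. The orthogonality relations for this subgroup now give $J\xi'=(m!\,n!/\dim U_\mu)\,\xi$. Thus $\xi\in J(W_\La)$.

\sub{4.5}
In all other cases $n\ge1$ and the box containing $n$ is not exceptional, since the first column is filled first. Assume Proposition 4.2 for $\Om^-$.

The denominators in $\Phi^\circ$ are $x_n-x_b$ and $x_n+x_b+N$, where $b$ ends a line of $\Om^-$. None of them vanishes at the point $(d_1,\dots,d_n)$. Indeed, $d_n+d_b+N>0$ by \eqref{ineq}. If $b$ and $n$ are in one line, then $d_n-d_b=-\ve$. Otherwise $b$ ends an earlier line of $\la$, and $\ve(d_n-d_b)>0$ because the lengths of the lines of $\la$ weakly decrease.

By Lemma 4.1(b) and \eqref{inA} we have $\Psi_\Om=\Phi^\circ\,\Psi_{\Om^-}$. Hence $\Psi_\Om$ is regular at $t=0$, and
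\begin{equation}\label{Wrec}
W_\Om(M)=\Phi^\circ(d_1,\dots,d_n)\,\bigl(W_{\Om^-}(M)\ot A\bigr).
\end{equation}

It remains to show that $J(W_\La)$ obeys the same recursion. Put $V=W_{\La^-}$ and $c=c_l(\La)$, and let $\nu$ be the shape of $\La^-$. By Lemma 2.3, the orthogonal projector of $V\ot C$ onto $W_\La$ is
$$
\Pi=\lim_{u\to c}\,(u-c)(u-Z_l)^{-1}.
$$
The operators $p_l\Pi$ and $p_l\Pi p_l=(p_l\Pi)(p_l\Pi)^*$ have the same image. Therefore
\begin{equation}\label{res}
J(W_\La)=J^-p_l\,\Pi\,(V\ot A).
\end{equation}

On $V\ot A$ the operator $p_l\Pi$ is the residue of $\Ga_V(u)$ at $u=c$, with the last tensor factor playing the role of the factor $0$. So we can compute it by Proposition 3.3 for $\La^-$. Since
$$
R_{nk}(x,d_k)^{-1}=\frac{(x-d_k)^2}{(x-d_k)^2-1}\,R_{kn}(d_k,x),
$$
that proposition reads
\begin{equation}\label{JG}
J^-\,\Ga_V(u)=u^{-1}g_\nu(u)\,\Phi(d_1,\dots,d_{n-1},x)\,J^-.
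\end{equation}

The scalar factor here has a simple pole at $u=c$. To see this, take $r>\nu'_1$ and write \eqref{g} as
$$
u^{-1}g_\nu(u)=\frac1{u+r}\,\prod_{i=1}^r\frac{u-\nu_i+i}{u-\nu_i+i-1}.
$$
If the box containing $l$ is in row $j$, then $c=\nu_j-j+1$. Only the denominator with $i=j$ vanishes at $u=c$. No numerator vanishes there, because $j=1$ or $\nu_{j-1}>\nu_j$. Let $\kappa\ne0$ be the residue.

By the induction hypothesis and \eqref{inA},
$$
J^-(V\ot A)=W_\mu\ot W_{\Om^-}(M)\ot A\subset W_\mu\ot\mathcal A.
$$
So $\Phi$ may be replaced by $\Phi^\circ$ in \eqref{JG}. Taking the residue at $u=c$, that is at $x=d_n$, we get
$$
J^-p_l\,\Pi=\kappa\,\Phi^\circ(d_1,\dots,d_n)\,J^-\qquad\text{on }V\ot A.
$$
Now \eqref{res} and \eqref{Wrec} give $J(W_\La)=W_\mu\ot W_\Om(M)$. Proposition 4.2 is proved. \qed

\sub{4.6}
\emph{Proof of Theorem 1.4.}
By Propositions 2.4 and 3.3, the $G_N$-equivariant map $\iota$ embeds the $\X_N$-module $W_\la(\mu)$ into $V(d_1)\ot\dots\ot V(d_n)$. The kernel of $\pi_N$ acts by zero on the latter module, hence also on the former. By Proposition 4.2 the function $\Psi_\Om$ is regular at $t=0$, and comparison with \eqref{imJ} shows that the image of $\iota$ is $W_\Om(M)$. So $W_\Om(M)$ is a $\Y_N$-submodule, and $\iota$ is the required isomorphism. \qed

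\end{document}
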